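\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vf}{\varphi}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Branched covers and algebraic knots]{Knot Floer homology of branched covers and detection of algebraic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every algebraic knot is characterised among all knots in $S^3$ by its knot Floer homology together with the dimension of a single knot Floer homology group in a single cyclic branched cover. We also show that $6g$ such dimensions determine any fibred knot of genus $g$ up to finitely many possibilities.
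\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Knot Floer homology assigns to a null-homologous knot $K$ in a closed oriented three-manifold $Y$ vector spaces $\HFK(Y,K;i)$, which we take over $\Z/2\Z$. They detect the genus $g$ of $K$ \cite{OSgenus} and whether $K$ is fibred \cite{Ghi,Ni1}. When $K$ is fibred, Ghiggini and Spano \cite{GS} and Ni \cite{Ni2} showed that the group in Alexander grading $1-g$ counts the fixed points of the monodromy $\vf$.

The monodromy determines the knot, so it is natural to ask how much of the knot can be recovered in this way. The groups of $K$ itself are not enough. Infinitely many fibred knots can share them, and the torus knot $T_{3,4}$ shares them with the $(2,3)$-cable of the trefoil \cite{HW}. We therefore also use the branch locus $K^n$ in the $n$-fold cyclic branched cover $Y^n(K)$, which is fibred with monodromy $\vf^n$. We set
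\[ r_n(K)=\dim\HFK(Y^n(K),K^n;1-g). \]
In \cite{GS} the sequence $r_n$ is shown to recover two invariants. Its growth rate is the dilatation of $\vf$ (see also \cite{LOT,Fel}). For a knot already known to be algebraic, that is, the link of an irreducible plane curve singularity, it gives the multiplicity (see also \cite{McL}).

Our main result says that a single term of the sequence recovers the whole topological type of the singularity, and also certifies that the knot is algebraic.

\begin{Thm}\label{main}
There is a universal constant $C_0$ with the following property. Let $J\subset S^3$ be an algebraic knot of genus $g\ge1$. Let $n\ge C_0g^2$ be an integer such that all roots of the Alexander polynomial $\Delta_J$ are $n$-th roots of unity. If $K\subset S^3$ is any knot with $\HFK(S^3,K)\cong\HFK(S^3,J)$ as bigraded vector spaces, then
\[ r_n(K)\ge r_n(J), \]
and equality holds if and only if $K$ is isotopic to $J$.
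\end{Thm}

Such integers $n$ always exist. For the torus knot $T_{p,q}$ one can take any multiple of $pq$ that is at least $C_0g^2$.

The proof has two parts. If $\vf$ has a pseudo-Anosov piece, we show that its period divides $n$ and that it already contributes too many fixed points to $\vf^n$. Otherwise $K$ is an iterated cable. We then classify the iterated cables with an $L$-space surgery and the Alexander polynomial of $J$. There is at most one besides $J$, and its monodromy twists more.

In the last section we give applications of the same estimates to arbitrary fibred knots. Let $\lambda(\vf)$ be the largest dilatation of a pseudo-Anosov piece of $\vf$, normalised by the period of the piece. We set $\lambda(\vf)=1$ if there is no such piece.

\begin{Thm}\label{finite}
For every fibred knot $K\subset Y$ of genus $g\ge1$ and every $N\ge1$,
\begin{equation}\label{window}
\lambda(\vf)^N\le 24g\Big(6g+\max_{N\le n<N+6g}r_n(K)\Big).
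\end{equation}
Moreover, given $g$ and $R$, only finitely many pairs $(Y,K)$, with $K$ fibred of genus $g$, satisfy $r_n(K)\le R$ for all $n\le 6g$.
\end{Thm}

The number of covers must grow linearly with $g$; see Remark \ref{sharp}. For hyperbolic knots, finitely many covers give the dilatation exactly, with no limit involved.

\begin{Thm}\label{exact}
For a hyperbolic fibred knot of genus $g$, the numbers $r_1,\dots,r_{50g}$ determine the whole sequence $(r_n)$, the dilatation, and the absolute value of the fractional Dehn twist coefficient.
\end{Thm}

\begin{Cor}\label{pretzel}
The pretzel knot $P(-2,3,7)$ is characterised among knots in $S^3$ by its bigraded knot Floer homology and the numbers $r_2,\dots,r_{250}$.
\end{Cor}

The closest earlier results are the following. Baldwin, Hanselman and Sivek \cite{BHaS} use the asymptotic behaviour of Floer homology in branched covers to bound the dilatations of fibred ribbon predecessors of a knot. Aougab, Futer and Taylor \cite{AFT} estimate coarsely the number of fixed points of a pseudo-Anosov map. When the map is strongly irreducible, they bound its dilatation in terms of that number and the genus. The Perron--Frobenius estimates that we use are classical (compare Penner \cite{Pen}), and Theorem \ref{exact} is an effective form of the rationality of the associated zeta function \cite{Fel}.

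We should say clearly what is not achieved. The main open problem in this direction is whether $\HFK$ alone detects $T_{2,2g+1}$. This is known for $g\le2$ \cite{Ghi,BHuS,FRW}. We do not settle it, and Theorem \ref{main} is a weaker substitute because it needs one additional number. On the other hand it applies to all algebraic knots, and for that class the example of $T_{3,4}$ shows that additional information is necessary.

\section{Preliminaries}

\subsection{The standard form of the monodromy}

Let $S$ be the fibre of $K$, a surface of genus $g\ge1$ with connected boundary. We take $\vf$ in the standard form of Jiang and Guo \cite{JG}. Thus $S$ is a union of \emph{pieces} of negative Euler characteristic and of at most $3g-1$ annuli, one of which is a collar of $\partial S$. The map $\vf$ permutes the pieces and the annuli, and its first return map on each piece is periodic or pseudo-Anosov. The powers of $\vf$ are again in standard form.

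If a piece $F$ has period $m$, its $m$ images are disjoint, so
\begin{equation}\label{period}
m\,|\chi(F)|\le 2g-1 .
\end{equation}
For an annulus $A\cong[0,1]\times\R/\Z$, let $k$ be the least positive integer such that $\vf^k$ preserves $A$ and each of its boundary components. Then $k\le 6g$, and on $A$ the map $\vf^k$ has the form $(y,\vartheta)\mapsto(y,\vartheta+a+ty)$. We call $t$ the \emph{twist} of $A$. If $t\ne0$, the number of circles in the interior of $A$ fixed pointwise by $\vf^{jk}$ differs from $j|t|$ by at most one. The twist of the collar is, up to a sign convention, the fractional Dehn twist coefficient $c(\vf)$.

We write $P(\vf)$ for the number of non-singular fixed points in the interiors of the pseudo-Anosov pieces. We write $C(\vf)$ for the number of circles of fixed points in the interiors of the annuli with non-zero twist.

\subsection{Fixed point Floer homology}

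We use two results from the literature.

\begin{Thm}[{\cite[Theorem 1.1]{GS}}; see also \cite{Ni2}]\label{GS}
For a fibred knot of genus $g$ with monodromy $\vf$, the dimension of $\HFK(Y,K;1-g)$ equals that of the fixed point Floer homology $HF^\sharp(\vf)$. In particular $r_n(K)=\dim HF^\sharp(\vf^n)$.
\end{Thm}

The dimension of $HF^\sharp(\vf)$ differs by one from that of the usual fixed point Floer homology of $\vf$, since the two complexes differ by one generator on the boundary \cite[Section 5]{GS}. The usual group was computed by Gautschi and Cotton-Clay.

\begin{Thm}[\cite{Gau}, {\cite[Section 4]{CC}}]\label{CC}
The fixed point Floer homology of a map in standard form is a direct sum over Nielsen classes, with the following contributions.
\begin{enumerate}
\item A fixed point $x$ in the interior of a pseudo-Anosov piece is alone in its class and contributes dimension $|\ind(x)|$.
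\item A circle counted by $C(\vf)$ forms a class and contributes dimension $2$.
\item The other classes are computed by complexes whose generators are the critical points of Morse functions on the pieces and annuli fixed pointwise, the isolated fixed points of periodic pieces and of flipped annuli, and a bounded number of points for each boundary component of a piece and each boundary prong.
\end{enumerate}
\end{Thm}

The Morse functions in (3) can be chosen with $O(g)$ critical points in total. The numbers of prongs and of isolated fixed points of periodic pieces are $O(g)$ by the Euler--Poincar\'e and Lefschetz formulas. Hence there is a universal constant $c_0$ such that
\begin{equation}\label{rank}
P(\vf^n)+2C(\vf^n)-1\ \le\ r_n(K)\ \le\ P(\vf^n)+2C(\vf^n)+c_0g .
\end{equation}

For Theorem \ref{exact} we also need the contribution of the boundary, which is worked out case by case in \cite[Section 5]{GS}. Suppose that $\vf$ is pseudo-Anosov with $p$ boundary prongs and $c=c(\vf)\ge0$. Then
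\begin{equation}\label{boundary}
\dim HF^\sharp(\vf)=\sum_x|\ind(x)|+\beta(c,p),
\end{equation}
where $x$ runs over the interior fixed points of the pseudo-Anosov map and $\beta$ depends only on $c$ and $p$. For $c>0$ an extra boundary twist adds one circle as in (2), so $\beta(c+1,p)=\beta(c,p)+2$.

\subsection{$L$-space knots and iterated cables}\label{cables}

An $L$-space knot is a knot in $S^3$ with a positive $L$-space surgery. Such knots are fibred \cite{Ghi,Ni1} and prime \cite{Krc}. For $p\ge 2$, the $(p,q)$-cable of a non-trivial knot $K'$ is an $L$-space knot if and only if $K'$ is one and $q/p\ge 2g(K')-1$ \cite{Hed,Hom}.

\begin{Lemma}\label{isLspace}
If $J$ is an $L$-space knot and $\HFK(S^3,K)\cong\HFK(S^3,J)$ as bigraded vector spaces, then $K$ is an $L$-space knot.
\end{Lemma}

\begin{proof}
By \cite{OSlens} there is a basis $x_0,\dots,x_{2l}$ with strictly decreasing Alexander gradings and strictly decreasing Maslov gradings, and $x_0$ has Maslov grading $0$. In the spectral sequence converging to $\widehat{HF}(S^3)$, the class $x_0$ survives and the differentials lower the Maslov grading by one. So $x_1$ must cancel $x_2$, then $x_3$ must cancel $x_4$, and so on. This determines the vertical arrows of the knot Floer complex of $K$. By symmetry it determines the horizontal arrows too. They are those of $J$, and the large surgery formula \cite{OSknot} shows that large surgeries on $K$ are $L$-spaces.
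\end{proof}

Let $K_1=T_{p_1,q_1}$ with $2\le p_1<q_1$. For $2\le i\le k$ let $K_i$ be the $(p_i,q_i)$-cable of $K_{i-1}$, where $p_i,q_i\ge2$ are coprime and $p_i$ is the winding number. We write $K_k=(p_1,q_1;\dots;p_k,q_k)$ and $g_i=g(K_i)$. With $g_0=0$ we have
\begin{equation}\label{genus}
2g_i=2p_ig_{i-1}+(p_i-1)(q_i-1).
\end{equation}
Set
\[ w_i=p_{i+1}\cdots p_k,\qquad v_0=w_0,\qquad v_i=q_iw_i,\qquad m_i=p_iq_iw_i . \]
The cabling formula $\Delta_{K_k}(t)=\prod_i\Delta_{T_{p_i,q_i}}(t^{w_i})$ telescopes to
\begin{equation}\label{zeta}
\frac{\Delta_{K_k}(t)}{1-t}=\frac{\prod_{i=1}^k(1-t^{m_i})}{\prod_{j=0}^k(1-t^{v_j})}.
\end{equation}
The algebraic knots are exactly those with $q_{i+1}>p_{i+1}p_iq_i$ for all $i$ \cite{EN}. Equivalently,
\begin{equation}\label{alg}
v_0<v_1<m_1<v_2<m_2<\dots<v_k<m_k .
\end{equation}
They are $L$-space knots by the criterion above.

All pieces of the monodromy of $K_k$ are periodic. For $i<k$, the boundary torus of the exterior of $K_i$ meets the fibre in $w_i$ longitudes. These give $w_i$ annuli, which the monodromy permutes cyclically. The Seifert fibres on the two sides of this torus have slopes $p_iq_i$ and $q_{i+1}/p_{i+1}$. Hence the twist of these annuli is, up to sign,
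\[ t_i=\frac1{p_iq_i}-\frac{p_{i+1}}{q_{i+1}} . \]
The collar has twist $t_k=1/(p_kq_k)$. We define the \emph{total twist} as $T(K_k)=\sum_{i=1}^k|t_i|$.

Suppose that $n$ is a multiple of $w_1$, and hence of all of $w_1,\dots,w_k$. Each of the $w_i$ annuli then contains $n|t_i|/w_i$ fixed circles of $\vf^n$, up to an error of one. So \eqref{rank} gives a universal constant $c_1$ with
\begin{equation}\label{linear}
\big|\,r_n(K_k)-2nT(K_k)\,\big|\le c_1g .
\end{equation}

\section{Counting periodic points}

In this section $F$ is a pseudo-Anosov piece of $\vf$ of period $m$. We write $x=|\chi(F)|$, and $\psi=\vf^m|_F$ for the first return map. We regard the boundary components of $F$ as punctures.

By Bestvina and Handel \cite{BH}, the map $\psi$ has a Markov partition whose rectangles correspond to some of the edges of a spine of $F$ with all vertices of valence at least three. There are thus $d\le3x$ rectangles. The transition matrix $A$ is a primitive non-negative integer $d\times d$ matrix, and its spectral radius is the dilatation $\lambda(\psi)>1$. By \eqref{period},
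\begin{equation}\label{md}
md\le 6g-3 .
\end{equation}

\begin{Lemma}\label{trace}
For every $j\ge1$ we have $\tr A^j\le 4(r_{mj}(K)+1)+12x$.
\end{Lemma}

\begin{proof}
Each closed walk of length $j$ in the transition graph determines a subrectangle containing a fixed point of $\psi^j$. Distinct walks give subrectangles with disjoint interiors. Each subrectangle occupies at least one of the quadrants which the two foliations cut out at its fixed point. A non-singular point has four quadrants, and a singularity or puncture with $p$ prongs has $2p$.

The Euler--Poincar\'e formula reads
\[ \sum_{\text{interior singularities}}(p-2)+\sum_{\text{punctures}}p=2x. \]
Since $p\le3(p-2)$ for $p\ge3$, there are at most $6x$ prongs in total. Therefore $\tr A^j\le4P(\vf^{mj})+12x$, and we conclude by \eqref{rank}.
\end{proof}

\begin{Lemma}\label{PF}
The following hold:
\begin{enumerate}
\item $\lambda(\psi)^k\le d\max_{k\le j<k+d}\tr A^j$ for all $k\ge1$;
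\item $\tr A^j\ge 2^{\,j/d-d}$ for all $j>d^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The spectral radius of a non-negative matrix lies between its smallest and its largest row sum. So some entry satisfies $(A^k)_{ab}\ge\lambda(\psi)^k/d$. There is a walk from $b$ to $a$ of some length $l<d$, and hence $(A^{k+l})_{aa}\ge(A^k)_{ab}$. This proves (1).

Since $\lambda(\psi)>1$, some vertex of the transition graph has at least two outgoing edges. Every vertex reaches it in fewer than $d$ steps. So all row sums of $A^d$ are at least $2$, and $\lambda(\psi)\ge2^{1/d}$. By Wielandt's theorem all entries of $A^{d^2}$ are at least $1$. Hence $\tr A^j=\tr(A^{j-d^2}A^{d^2})$ is at least the sum of the entries of $A^{j-d^2}$. That sum is at least $\lambda(\psi)^{j-d^2}\ge 2^{j/d-d}$, which proves (2).
\end{proof}

\begin{Prop}\label{expo}
If $\vf$ has a pseudo-Anosov piece whose period divides $n$, and $n>36g^2$, then
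\[ r_n(K)\ge 2^{\,n/(6g)-6g-2}-6g-1 . \]
\end{Prop}

\begin{proof}
Set $j=n/m$. By \eqref{md} we have $j>d^2$ and $j/d-d\ge n/(6g)-6g$. Now combine Lemma \ref{PF}(2) with Lemma \ref{trace}, using $x\le2g$.
\end{proof}

\section{Proof of the main theorem}

We fix $J$, $n$ and $K$ as in Theorem \ref{main}. By Lemma \ref{isLspace}, $K$ is an $L$-space knot. In particular it is fibred of genus $g$, and $\Delta_K=\Delta_J$.

Write $J=(p_1,q_1;\dots;p_k,q_k)$. The polynomial $\Delta_{T_{p_i,q_i}}(t^{w_i})$ vanishes at $e^{2\pi\sqrt{-1}/m_i}$, so every $m_i$ divides $n$. In particular $w_1$ divides $n$. Since $J$ is algebraic, all its twists $t_i$ are positive. Using $p_{i+1}/q_{i+1}\ge1/(p_{i+1}q_{i+1})$ we get $T(J)\le1/(p_1q_1)\le1/6$. So \eqref{linear} gives
\begin{equation}\label{upperJ}
r_n(J)\le n/3+c_1g .
\end{equation}

\subsection{Pseudo-Anosov pieces}

\begin{Lemma}\label{divides}
The period of every pseudo-Anosov piece of the monodromy of $K$ divides $n$.
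\end{Lemma}

\begin{proof}
The orbit of the piece under the suspension flow is a JSJ component $V$ of the exterior of $K$. The period $m$ is the number of components of $S\cap V$. It equals the divisibility of the class of the fibration in $H^1(V;\Z)$. If $V$ is the outermost component, it contains a meridian of $K$ and $m=1$.

Otherwise $V$ is the outermost component of the exterior of a non-trivial companion $K'$ of $K$. Since $K$ is fibred, so is $K'$, and the winding number $w$ of $K$ around $K'$ is non-zero \cite{EN}. On the exterior of $K'$ the class of the fibration is $w$ times a generator. As $V$ contains a meridian of $K'$, we have $m=|w|$.

The polynomial $\Delta_{K'}(t^m)$ is non-constant and divides $\Delta_K=\Delta_J$. If $\zeta$ is one of its roots, so is $\zeta e^{2\pi\sqrt{-1}/m}$. Both are $n$-th roots of unity, so $m$ divides $n$.
\end{proof}

\begin{Prop}\label{nopA}
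If $C_0$ is large enough and the monodromy of $K$ has a pseudo-Anosov piece, then $r_n(K)>r_n(J)$.
\end{Prop}

\begin{proof}
Put $z=n/(12g)$. If $C_0\ge72$, then $z\ge6g$ and $n/(6g)-6g\ge z$. Lemma \ref{divides} and Proposition \ref{expo} give $r_n(K)\ge2^{z-2}-z-1$. On the other hand $n=12gz\le 2z^2$, so \eqref{upperJ} gives $r_n(J)\le z^2+c_1z$. The first bound exceeds the second as soon as $z$ is larger than a universal constant, and $z\ge C_0/12$.
\end{proof}

\subsection{Iterated cables with the Alexander polynomial of $J$}

We call an iterated cable \emph{exceptional} if its parameters begin with $(2,3;2,3)$. The knots $(2,3;2,3)$ and $T_{3,4}$ both have genus three, and they have the same Alexander polynomial by \eqref{zeta}. Given an exceptional knot $L$, we denote by $L^\flat$ the knot obtained by replacing the initial $(2,3;2,3)$ with $(3,4)$. Then $\Delta_{L^\flat}=\Delta_L$. By the criterion of Section \ref{cables}, if $L$ is an $L$-space knot then so is $L^\flat$.

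\begin{Lemma}\label{nocancel}
Let $L=(p_1,q_1;\dots;p_k,q_k)$ be a non-exceptional $L$-space knot. Then $m_i>v_j$ for $j\le i$, and $m_i\ne v_j$ for $j>i$. In particular $\Delta_L$ determines $k$ and the multisets $\{m_i\}$ and $\{v_j\}$.
\end{Lemma}

\begin{proof}
For $j>i$, the equality $m_i=v_j$ would give $q_j=p_iq_ip_{i+1}\cdots p_j$. This is impossible because $p_j$ and $q_j$ are coprime.

Clearly $m_i>v_i$ and $v_1>v_0$. So it remains to consider $1\le j<i$. Put $W=p_{j+1}\cdots p_{i-1}$. Since $m_i=q_iw_{i-1}$ and $v_j=q_jWw_{i-1}$, we must show that $q_i>q_jW$. The $L$-space condition and coprimality give
\[ q_i>p_i(2g_{i-1}-1)\ge2(2g_{i-1}-1), \]
and \eqref{genus} gives $2g_j\ge q_j-1$. There are three cases.
\begin{itemize}
\item If $j<i-1$, then \eqref{genus} gives $2g_{i-1}\ge2g_jW+1$. So $q_i>2(q_j-1)W\ge q_jW$.
\item If $j=i-1\ge2$, then $2g_j\ge q_j+3$. So $q_i>q_j$.
\item If $j=1$ and $i=2$, then $q_2\ge2q_1-3\ge q_1$. Equality forces $q_1=q_2=3$, and then $p_1=p_2=2$. This is the exceptional case.
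\end{itemize}

Finally, the functions $1-t^a$, for $a\ge1$, are multiplicatively independent. We have just shown that no factor cancels in \eqref{zeta}, so the last assertion follows.
\end{proof}

\begin{Prop}\label{unique}
A non-exceptional $L$-space iterated cable $L$ with the Alexander polynomial of an algebraic knot $J$ is equal to $J$.
\end{Prop}

\begin{proof}
We denote the parameters of $L$ with primes. Algebraic knots are not exceptional. So by Lemma \ref{nocancel} the knots $L$ and $J$ have the same length $k$, and
\[ \{m_i'\}=\{m_i\},\qquad \{v_j'\}=\{v_j\} \]
as multisets. We argue by induction on $k$. If $k=1$, then $\{p_1',q_1'\}=\{p_1,q_1\}$ and we are done.

Let $k\ge2$. By \eqref{alg}, $v_k$ is the largest element of $\{v_j\}$, and exactly one element of $\{m_i\}$ exceeds it. Write $v_k=v_j'$. We have $j\ge1$ because $v_0'<v_1'$. If $j<k$, then Lemma \ref{nocancel} shows that both $m_j'$ and $m_k'$ exceed $v_j'$, which is a contradiction. Hence $j=k$, that is, $q_k'=q_k$.

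It follows that $\{v_0',\dots,v_{k-1}'\}=\{v_0,\dots,v_{k-1}\}$. Since $\gcd(v_0,\dots,v_{k-1})=w_{k-1}=p_k$, and likewise for $L$, we get $p_k'=p_k$. Dividing the Alexander polynomials by $\Delta_{T_{p_k,q_k}}$, we see that the companions $L_{k-1}$ and $J_{k-1}$ have the same Alexander polynomial. The first is a non-exceptional $L$-space knot and the second is algebraic, so they are equal by induction.
\end{proof}

\begin{Rmk}
The hypothesis that $J$ is algebraic cannot be dropped. The three $L$-space knots $(2,3;5,6)$, $(2,5;3,10)$ and $(3,5;2,15)$ have the same Alexander polynomial by \eqref{zeta}.
\end{Rmk}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $r_n(K)>r_n(J)$ unless $K=J$. By Proposition \ref{nopA} we may assume that all pieces of the monodromy of $K$ are periodic. The exterior of $K$ is then a graph manifold, so $K$ is obtained from the unknot by cablings and connected sums \cite{Gor}. Since $L$-space knots are prime, and the companion of an $L$-space cable is an $L$-space knot, $K$ is an iterated cable as in Section \ref{cables}.

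If $K$ is not exceptional, then $K=J$ by Proposition \ref{unique}. If $K$ is exceptional, the same proposition gives $K^\flat=J$. So
\[ J=(3,4;p_2,q_2;\dots;p_k,q_k),\qquad K=(2,3;2,3;p_2,q_2;\dots;p_k,q_k). \]
Put $s=p_2/q_2$ if $k\ge2$ and $s=0$ if $k=1$. The twist $\frac1{12}-s$ of $J$ is replaced in $K$ by the two twists $\frac16-\frac23$ and $\frac16-s$. All the other twists agree. Therefore
\[ T(K)-T(J)=\tfrac12+\big|\tfrac16-s\big|-\big|\tfrac1{12}-s\big|\ \ge\ \tfrac5{12}. \]
The innermost annuli of $K$ have period $2w_1(J)$. This divides $m_1(J)=12w_1(J)$, which divides $n$. So \eqref{linear} applies to both knots and gives
\[ r_n(K)-r_n(J)\ge\tfrac56n-2c_1g . \]
This is positive if $C_0\ge3c_1$.
\end{proof}

\section{Applications}

\subsection{Finite determination of fibred knots}

\begin{proof}[Proof of Theorem \ref{finite}]
Inequality \eqref{window} is trivial if $\lambda(\vf)=1$. Otherwise choose a piece $F$ with $\lambda(\psi)=\lambda(\vf)^m$, in the notation of Section 3, and put $k=\lceil N/m\rceil$. For $k\le j<k+d$ we have
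\[ N\le mj\le N+md-1<N+6g \]
by \eqref{md}. Let $R'$ be the maximum appearing in \eqref{window}. Lemmas \ref{PF}(1) and \ref{trace} give
\[ \lambda(\vf)^N\le\lambda(\psi)^k\le3x\big(4(R'+1)+12x\big)\le24g(R'+6g), \]
where we used $x\le2g-1$.

Now suppose that $r_n(K)\le R$ for all $n\le6g$. Up to homeomorphism there are finitely many decompositions of $S$ into pieces and annuli, so we fix one. By \eqref{window} with $N=1$ and by \eqref{period}, the dilatations of all first return maps are bounded in terms of $g$ and $R$. A surface carries finitely many conjugacy classes of periodic maps, and finitely many of pseudo-Anosov maps of bounded dilatation \cite{Iva}. So, up to conjugacy, there are finitely many possibilities for the mapping class that $\vf$ induces on the union of the pieces, regarded as a punctured surface with paired punctures.

Two monodromies inducing the same class differ by a product of Dehn twists along the annuli. After conjugating by such twists, we may assume that this product involves only one annulus from each $\vf$-orbit. One Dehn twist along an annulus changes its twist $t$ by $1$, or by $2$ if some power of $\vf$ flips the annulus. It is thus enough to bound the twists.

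For each annulus there is a $k\le6g$ with $C(\vf^k)\ge|t|-1$. So \eqref{rank} gives $|t|\le(R+3)/2$. Hence there are finitely many possible conjugacy classes of monodromies, and each of them determines the pair $(Y,K)$.
\end{proof}

\begin{Rmk}\label{sharp}
There are infinitely many fibred knots of genus two in $S^3$ \cite{Mor}. Their $(m,1)$-cables are distinct fibred knots of genus $g=2m$. For $n<m$, the $n$-th power of the monodromy has fixed points only in the outermost piece, which is periodic, and in the collar, which has twist $1/m$. By \eqref{rank} the numbers $r_n$ with $n<g/2$ are then bounded independently of the companion. So $6g$ cannot be replaced by $g/2-1$ in the last assertion of Theorem \ref{finite}.
\end{Rmk}

Kojima and McShane \cite{KMc} proved that $\operatorname{vol}(Y\setminus K)\le3\pi(2g-1)\log\lambda(\vf)$ for a hyperbolic fibred knot. Combining this with \eqref{window} for $N=1$ gives the following.

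\begin{Cor}
If $K\subset Y$ is a hyperbolic fibred knot of genus $g$, then
\[ \operatorname{vol}(Y\setminus K)\le3\pi(2g-1)\log\Big(24g\big(6g+\max_{n\le6g}r_n(K)\big)\Big). \]
\end{Cor}

\subsection{The exact value of the dilatation}

\begin{proof}[Proof of Theorem \ref{exact}]
Reversing the orientation of $Y$ does not change the numbers $r_n$, so we may assume $c=c(\vf)\ge0$. We claim that $(r_n)_{n\ge1}$ satisfies a linear recurrence of order at most $25g$.

Collapse $\partial S$ to a marked point, and let $\vf$ now denote the pseudo-Anosov map of the resulting closed surface. Consider the double cover, possibly disconnected, which orients the unstable foliation. It is branched over at most $4g-1$ points, so its total Betti number is at most $8g+8$. Let $\tau$ be the deck transformation. Let $\widetilde\vf$ be the lift of $\vf$ that preserves the orientation of the lifted foliation.

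Let $y$ be a non-singular interior fixed point of $\vf^n$. If the eigenvalues at $y$ are positive, its two lifts are fixed points of $\widetilde\vf^{\,n}$ of index $-1$. If they are negative, its two lifts are fixed points of $\tau\widetilde\vf^{\,n}$ of index $+1$. So the Lefschetz numbers satisfy
\[ L(\tau\widetilde\vf^{\,n})-L(\widetilde\vf^{\,n})=2P(\vf^n)+\sum_Oe_O(n), \]
where $O$ runs over the orbits of the singular points and of the marked point, and $e_O(n)$ is the contribution of the points above $O$. Since $\tau$ commutes with $\widetilde\vf$, the left-hand side is a linear combination of at most $8g+8$ geometric sequences.

Suppose that $O$ has period $m_O$ and that its points have $p_O$ prongs. The indices at points of $O$, and above them, depend only on how the prongs are permuted. So $e_O(n)$ is periodic with period $m_Op_O$. The same holds for the contribution of $O$ to the sum in \eqref{boundary}. As in Lemma \ref{trace}, $\sum_Om_Op_O\le12g-6$.

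Finally, the number $p$ of boundary prongs is at most $4g-2$, and $pc$ is an integer. So $\beta(nc,p)-2cn$ is periodic in $n\ge1$ with period $p$. By \eqref{boundary} we conclude that
\[ r_n=2cn+\sum_ia_i\mu_i^n \]
for some constants $a_i$ and $\mu_i$, and that $(r_n)$ satisfies a recurrence of order at most
\[ (8g+8)+(12g-6)+(4g-1)\le25g. \]
This proves the claim.

The difference of two such sequences satisfies a recurrence of order at most $50g$. It therefore vanishes identically if its first $50g$ terms do. The coefficient $2c$ is determined by the sequence, because the expression above is unique. The dilatation is determined because it is the growth rate of $r_n$ \cite{GS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pretzel}]
The knot $P=P(-2,3,7)$ is a hyperbolic $L$-space knot of genus $5$. Its fractional Dehn twist coefficient is $1/18$, and its dilatation is Lehmer's number. Its Alexander polynomial is irreducible, is not cyclotomic, and has the form $1-t+\cdots$ (see \cite{SS}).

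Let $K$ have the same knot Floer homology as $P$ and the same numbers $r_2,\dots,r_{250}$. By Lemma \ref{isLspace} it is an $L$-space knot, and it is not a torus knot because $\Delta_K$ is not cyclotomic. If it were a satellite, its winding number $w$ would be at least $2$ \cite{BM}. Then $\Delta_K$ would have a non-constant factor which is a polynomial in $t^w$. This is impossible, so $K$ is hyperbolic.

By Theorem \ref{exact}, the monodromy of $K$ has the same dilatation as that of $P$, and $|c|=1/18$. It thus has at least $18=4g-2$ boundary prongs, and hence no interior singularities. We conclude as Schmalian and Sivek do in \cite{SS}. By Tsang's classification \cite{Tsa}, a fully punctured pseudo-Anosov map with this normalised dilatation has the exterior of $P$ as its mapping torus. So $K$ is $P$ or its mirror by \cite{GL}. The bigraded knot Floer homology distinguishes $P$ from its mirror, so $K=P$.
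\end{proof}

\begin{thebibliography}{99}

\bibitem{AFT} T. Aougab, D. Futer and S. Taylor, \emph{Counting fixed points of pseudo-Anosov maps}, preprint.

\bibitem{BM} K. Baker and K. Motegi, \emph{Seifert vs. slice genera of knots in twist families and a braid axis conjecture}, Proc. Lond. Math. Soc. 119 (2019).

\bibitem{BHaS} J. Baldwin, J. Hanselman and S. Sivek, \emph{Ribbon concordance and fibered predecessors, II: the general case}, arXiv:2602.21109.

\bibitem{BHuS} J. Baldwin, Y. Hu and S. Sivek, \emph{Khovanov homology and the cinquefoil}, J. Eur. Math. Soc. 27 (2025).

\bibitem{BH} M. Bestvina and M. Handel, \emph{Train-tracks for surface homeomorphisms}, Topology 34 (1995).

\bibitem{CC} A. Cotton-Clay, \emph{Symplectic Floer homology of area-preserving surface diffeomorphisms}, Geom. Topol. 13 (2009).

\bibitem{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud. 110 (1985).

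\bibitem{FRW} E. Farber, B. Reinoso and L. Wang, \emph{Fixed-point-free pseudo-Anosov homeomorphisms, knots and the cinquefoil}, Geom. Topol. 28 (2024).

\bibitem{Fel} A. Fel'shtyn, \emph{The growth rate of symplectic Floer homology}, J. Fixed Point Theory Appl. 12 (2012).

\bibitem{Gau} R. Gautschi, \emph{Floer homology of algebraically finite mapping classes}, J. Symplectic Geom. 1 (2003).

\bibitem{Ghi} P. Ghiggini, \emph{Knot Floer homology detects genus-one fibred knots}, Amer. J. Math. 130 (2008).

\bibitem{GS} P. Ghiggini and G. Spano, \emph{Knot Floer homology of fibred knots and Floer homology of surface diffeomorphisms}, arXiv:2201.12411.

\bibitem{Gor} C. Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. 275 (1983).

\bibitem{GL} C. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989).

\bibitem{Hed} M. Hedden, \emph{On knot Floer homology and cabling II}, Int. Math. Res. Not. (2009).

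\bibitem{HW} M. Hedden and L. Watson, \emph{On the geography and botany of knot Floer homology}, Selecta Math. 24 (2018).

\bibitem{Hom} J. Hom, \emph{A note on cabling and $L$-space surgeries}, Algebr. Geom. Topol. 11 (2011).

\bibitem{Iva} N. Ivanov, \emph{Coefficients of expansion of pseudo-Anosov homeomorphisms}, Zap. Nauchn. Sem. LOMI 167 (1988).

\bibitem{JG} B. Jiang and J. Guo, \emph{Fixed points of surface diffeomorphisms}, Pacific J. Math. 160 (1993).

\bibitem{KMc} S. Kojima and G. McShane, \emph{Normalized entropy versus volume for pseudo-Anosovs}, Geom. Topol. 22 (2018).

\bibitem{Krc} D. Krcatovich, \emph{The reduced knot Floer complex}, Topology Appl. 194 (2015).

\bibitem{LOT} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{A faithful linear-categorical action of the mapping class group of a surface with boundary}, J. Eur. Math. Soc. 15 (2013).

\bibitem{McL} M. McLean, \emph{Floer cohomology, multiplicity and the log canonical threshold}, Geom. Topol. 23 (2019).

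\bibitem{Mor} H. Morton, \emph{Infinitely many fibred knots having the same Alexander polynomial}, Topology 17 (1978).

\bibitem{Ni1} Y. Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math. 170 (2007).

\bibitem{Ni2} Y. Ni, \emph{Knot Floer homology and fixed points}, preprint (2022).

\bibitem{OSknot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

\bibitem{OSgenus} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).

\bibitem{OSlens} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).

\bibitem{Pen} R. Penner, \emph{Bounds on least dilatations}, Proc. Amer. Math. Soc. 113 (1991).

\bibitem{SS} M. Schmalian and S. Sivek, \emph{Lens space surgeries on knots of small genus}, arXiv:2609.39260.

\bibitem{Tsa} C. C. Tsang, \emph{On the set of normalized dilatations of fully-punctured pseudo-Anosov maps}, preprint (2023).

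\end{thebibliography}

\end{document}
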